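\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ques}{Question}[section]

\newcommand{\cC}{\mathcal C}

\title{\large\bf POSITIVE KNOTS, THE CONWAY POLYNOMIAL\\[2mm]
AND NEWTON'S INEQUALITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent{\bf Abstract.}\enspace
We disprove Stoimenow's conjecture that the coefficients of the Conway
polynomial of a positive link satisfy Newton's inequalities. There is a
prime fibered positive knot violating them in every genus $g\ge 9$, the
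first one having a diagram of 28 crossings. A positive proportion of the
inequalities can fail for knots, and all of them can fail at once for links.

We also show, by means of Gau\ss{} diagram formulas, that one consequence
of the conjecture is true up to a constant: if $\sum_i c_iz^{2i}$ is the
Conway polynomial of a positive knot, then $c_i\le(5c_1)^i/i!$.\\[1mm]
\emph{Keywords:} positive knots, Conway polynomial, Newton's inequalities,
log-concavity, Casson invariant, Gau\ss{} diagram formulas.
\end{quote}

\tableofcontents

\section{Introduction}

An oriented link is positive if it has a diagram without negative
crossings. This condition is reflected in the Conway polynomial. For a
non-split positive link $L$ of $\mu$ components write
\begin{equation}\label{conway}
\nabla(L)\,=\,z^{\mu-1}\bigl(c_0+c_1z^2+\dots+c_mz^{2m}\bigr),\qquad c_m\ne0\,.
\end{equation}
Then all $c_i$ are non-negative. This was proved by Van Buskirk \cite{VB}
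for closed positive braids and by Cromwell \cite{Cr} in general.

Much less is known about how the $c_i$ compare with each other. In
\cite[Conjecture 1]{St2} Stoimenow made a conjecture in two parts. The
first part asserts log-concavity for the Alexander polynomial of an
alternating link. It strengthens Fox's trapezoidal conjecture, and was
proved for special alternating links by Hafner, M\'esz\'aros and Vidinas
\cite{HMV}. The second part asserts that for a positive link the sequence
$c_0,\dots,c_m$ is strongly log-concave, in the sense of Newton's
inequalities
\begin{equation}\label{newton}
c_i^2\,\ge\,\Bigl(1+\frac1i\Bigr)\Bigl(1+\frac1{m-i}\Bigr)\,c_{i-1}c_{i+1},
\qquad 0<i<m\,.
\end{equation}
These hold whenever $\sum_i c_iw^i$ has only real zeros. Stoimenow proved
the second part for special alternating links and checked it for the
positive knots of up to 16 crossings. For a recent account of both parts
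see \cite{FSHM}, where the second one is Conjecture 1.4.

The purpose of this paper is to show that the inequalities \eqref{newton}
are false for positive links, and even for prime fibered positive knots.

All counterexamples come from one construction, explained in
\S\ref{sclasp}. We attach clasps to the diagram of a $(2,k)$ torus link,
from both of its sides. A pair of clasps on opposite sides can contribute
twice as much to the third coefficient from the top as a pair on the same
side. In \S\ref{sknots} we arrange for many such pairs, and obtain a knot
violating \eqref{newton} in each genus $g\ge9$ (theorem \ref{thknot}). The
first of these has
\[
\nabla\,=\,z^{18}+17z^{16}+130z^{14}+\dots+1\,,
\]
whereas \eqref{newton} allows at most $128$ in place of $130$. Connected
sums give knots for which a positive proportion of the inequalities fails,
even when the factor $1+1/i$ is omitted (theorem \ref{thprop}).

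For links the failure can be complete. In \S\ref{slinks} we find for every
$m\ge2$ a positive link for which each of the $m-1$ inequalities is
reversed (theorem \ref{thlink}). None of these results requires a computer
calculation.

In \S\ref{scasson} we prove a result in the other direction. For a knot
$c_0=1$, and $c_1$ is the Casson invariant. The inequalities \eqref{newton}
would give $c_i\le c_1^i/i!$. We show that $c_i\le(5c_1)^i/i!$ for every
positive knot (theorem \ref{thbound}). This uses the Gau\ss{} diagram
formulas of Polyak--Viro \cite{PV} and Chmutov--Khoury--Rossi \cite{CKR},
and Stoimenow's method of removing loops from a positive diagram \cite{St1}.

We do not decide whether the weaker inequalities $c_i^2\ge c_{i-1}c_{i+1}$
always hold. This and some other problems are collected in \S\ref{squest}.

\medskip\noindent{\bf Notation.}
Links are oriented, and diagrams lie on $S^2$. The Conway polynomial is
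$1$ on the unknot and satisfies $\nabla(L_+)=\nabla(L_-)+z\nabla(L_0)$.
It vanishes on split links and is multiplicative under connected sum. For
a connected diagram with $c$ crossings and $s$ Seifert circles, every
exponent occurring in $\nabla$ is at most $c-s+1$ and has the same parity
as this number. By $F_n$ we denote the Conway polynomial of the closure of
the $2$-braid $\sigma_1^n$. Thus $F_0=0$, $F_1=1$,
$F_{n+1}=zF_n+F_{n-1}$, and
\begin{equation}\label{fib}
F_n\,=\,\sum_{0\le 2h\le n-1}\binom{n-1-h}{h}z^{n-1-2h}\,.
\end{equation}

\section{Clasps on a torus link diagram}\label{sclasp}

Let $k\ge3$, and let $T_k$ be the closed braid diagram of $\sigma_1^k$,
drawn along the equator of $S^2$. It has a northern region, a southern
region, and $k$ bigons between consecutive crossings. We call these bigons
\emph{gaps} and number them cyclically by $0,\dots,k-1$. Each gap has one
northern and one southern edge.

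\begin{defi}
A \emph{northern chord} is a simple arc in the northern region joining the
northern edges of two different gaps. Southern chords are defined likewise.
A \emph{chord system} $\cC$ is a finite set of pairwise disjoint chords.

A chord divides the crossings of $T_k$ into two non-empty cyclic intervals,
its \emph{sides}. Two chords, in the same hemisphere or not, are
\emph{parallel} if they join the same two gaps. They are \emph{interlaced}
if they end in four different gaps which alternate along the equator.
Interlaced chords of $\cC$ necessarily lie in opposite hemispheres.
\end{defi}

The northern and the southern region are bounded by Seifert circles. So
band surgery along a chord respects the orientation, and the two edges of
the band run in opposite directions.

\begin{defi}
For $J\subset\cC$ let $D_J$ be the diagram obtained from $T_k$ by surgery
along an untwisted band at each chord in $J$. Let $D(\cC)$ be obtained from
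$D_\cC$ by giving each band one full twist, in the direction which makes
its two crossings positive. We call this pair of crossings a \emph{clasp}.
\end{defi}

With $N=|\cC|$, the diagram $D(\cC)$ is connected and positive, and has
$k+2N$ crossings. Its Seifert circles are the two of $T_k$ and one in each
clasp. It has as many components as $D_\cC$.

\begin{lemma}\label{lexp}
$\displaystyle\nabla(D(\cC))=\sum_{J\subset\cC}z^{N-|J|}\,\nabla(D_J)$.
\end{lemma}

\begin{proof}
Apply the skein relation at one crossing of each clasp. Switching this
crossing untwists the band. Smoothing it cuts the band, whose two halves
can then be retracted.
\end{proof}

The chords in $J$ cut the northern and the southern region into $|J|+2$
\emph{pieces} altogether, and the Seifert circles of $D_J$ are the
boundaries of these pieces. Hence the Seifert graph $\Gamma_J$ of $D_J$ is
one of its two checkerboard graphs. Its vertices are the pieces. Each
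crossing of $T_k$ gives an edge, joining the piece to the north of the
crossing with the piece to the south of it.

\begin{lemma}\label{lval}
The polynomial $\nabla(D_J)$ has degree at most $k-1-|J|$. Moreover:
\begin{enumerate}
\item[1)] If $\Gamma_J$ is disconnected, then $\nabla(D_J)=0$.
\item[2)] If $\Gamma_J$ is a tree with edges of multiplicities
$n_1,\dots,n_r$, then $\nabla(D_J)=F_{n_1}\cdots F_{n_r}$.
\item[3)] If $\Gamma_J$ is a $4$-cycle with edges of multiplicities
$n_1,\dots,n_4\ge1$, then $\nabla(D_J)$ has leading term $2z^{k-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case 1) the diagram is split. Otherwise the degree bound holds because
$D_J$ has $k$ crossings and $|J|+2$ Seifert circles. A cut vertex of a
checkerboard graph decomposes the diagram as a connected sum, and an
$n$-fold edge by itself is the Seifert graph of the closure of
$\sigma_1^n$. This gives 2).

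In case 3) each multiple edge is a twist $\sigma_1^n$. By the skein
relation we may replace it by $F_n\,\sigma_1+F_{n-1}\cdot 1$, that is, by
$F_n$ times a simple edge plus $F_{n-1}$ times no edge. The simple
$4$-cycle represents the $(2,4)$ torus link with reversely oriented strands
and linking number $2$, which has $\nabla=2z$. Omitting one edge gives the
unknot, and omitting more gives a split link. So
\[
\nabla(D_J)\,=\,2z\prod_{i=1}^4F_{n_i}\,+\,
\sum_{i=1}^4F_{n_i-1}\prod_{j\ne i}F_{n_j}\,.
\]
Since $n_1+\dots+n_4=k$, the first term has degree $k-3$, and the others
have degree at most $k-5$.
\end{proof}

\begin{corr}\label{cprime}
The link of $D(\cC)$ is prime and fibered, and its Conway polynomial is
monic of degree $k+N-1$.
\end{corr}

\begin{proof}
The term of $J$ in lemma \ref{lexp} has degree at most $k+N-1-2|J|$, and
the term of $J=\varnothing$ is $z^NF_k$. This proves the last assertion. A
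positive link with monic Conway polynomial is fibered \cite{Cr}.

By a theorem of Ozawa \cite{Oz}, a non-trivial link with a connected prime
positive diagram is prime. So it suffices to see that no two regions of
$D(\cC)$ share more than one edge. Every edge has a piece on one side, and
a gap or the bigon of a clasp on the other. (The gaps now extend into the
bands up to the clasps.) The bigon of a clasp borders the two different
pieces on either side of its chord. Two northern edges of the same gap are
separated by a chord ending between them, and so belong to different
pieces. The same holds for southern edges.
\end{proof}

We can now determine the three highest coefficients.

\begin{prop}\label{ptop}
Let $\cC$ be a system of $N$ chords on $T_k$, $k\ge4$, such that both sides
of every chord contain at least two crossings. Assume that $\cC$ has $p$
parallel pairs and $q$ interlaced pairs. Then
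\[
\nabla(D(\cC))\,=\,z^{k+N-1}\bigl(1+P_1z^{-2}+P_2z^{-4}+\cdots\bigr)\,,
\]
where
\[
P_1=k+N-2\,,\qquad
P_2=\binom{k-3}{2}+N(k-4)+\binom N2-p+q\,.
\]
\end{prop}

\begin{proof}
Put $u=z^{-2}$ and divide the formula of lemma \ref{lexp} by $z^{k+N-1}$.
By lemma \ref{lval}, the term of $J$ is then divisible by $u^{|J|}$. So
only the sets with $|J|\le2$ matter.

By \eqref{fib}, the empty set contributes
$1+(k-2)u+\binom{k-3}2u^2+O(u^3)$.

For a single chord with sides of $n$ and $k-n$ crossings we have
$\nabla(D_J)=F_nF_{k-n}$. As $n\ge2$ and $k-n\ge2$, it contributes
$u+(k-4)u^2+O(u^3)$.

Now let $J$ consist of two chords. If they lie in the same hemisphere, they
cut it into three pieces. The middle piece meets no crossing exactly when
the chords are parallel, and then $\Gamma_J$ is disconnected. Otherwise
$\Gamma_J$ is a star with three multiple edges.

If the chords lie in opposite hemispheres, then $\Gamma_J$ has two northern
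and two southern vertices. The multiplicities of its edges are the sizes of
the four intersections of a side of the first chord with a side of the
second. For parallel chords two of these intersections are empty, and
$\Gamma_J$ is disconnected. For interlaced chords none is empty, and
$\Gamma_J$ is a $4$-cycle. In the remaining case exactly one is empty, and
$\Gamma_J$ is a path.

So by lemma \ref{lval} a pair of chords contributes, modulo $u^3$, nothing
if it is parallel, $2u^2$ if it is interlaced, and $u^2$ otherwise. Adding
the contributions gives the result.
\end{proof}

\begin{exam}
Two interlaced chords on $T_5$ give $P_1=P_2=5$. In full, the polynomial is
\[
z^2F_5+2zF_2F_3+(2z^2+1)\,=\,z^6+5z^4+5z^2+1\,,
\]
which is that of the $(3,4)$ torus knot.
\end{exam}

\section{Newton's inequalities on positive knots}\label{sknots}

In view of proposition \ref{ptop}, we look for a chord system which has
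many interlaced pairs and gives a link of only one component.

\begin{defi}\label{dkab}
Let $a,b\ge2$ and $g=a+b$. On $T_{g+1}$, whose gaps are $0,\dots,g$, take
\begin{itemize}
\item $a$ northern chords, joining gap $g$ to the gaps $1,\dots,a$, and
\item $b$ southern chords, joining gap $0$ to the gaps $a,\dots,g-1$.
\end{itemize}
Call this system $\cC_{a,b}$ (see figure \ref{fig45}), and let $K_{a,b}$ be
the link of $D(\cC_{a,b})$.
\end{defi}

\begin{figure}[htb]
\centering
\begin{tikzpicture}
\draw (0,0) circle (2);
\foreach \i in {0,...,9}{
  \coordinate (p\i) at ({72-36*\i}:2);
  \fill (p\i) circle (1.5pt);
  \node at ({72-36*\i}:2.35) {$\i$};
}
\foreach \i in {1,...,4} \draw[thick] (p9)--(p\i);
\foreach \i in {4,...,8} \draw[thick,dashed] (p0)--(p\i);
\end{tikzpicture}
\caption{The system $\cC_{4,5}$, seen from the north. The dots are the
gaps, with one crossing of $T_{10}$ between any two consecutive ones.
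Northern chords are solid and southern chords are dashed.}
\label{fig45}
\end{figure}

\begin{lemma}\label{lkab}
$K_{a,b}$ is a prime fibered positive knot of genus $g$, with
\[
c_g=1\,,\qquad c_{g-1}=2g-1\,,\qquad c_{g-2}=2g^2-6g+2+ab\,.
\]
\end{lemma}

\begin{proof}
Put $\cC=\cC_{a,b}$. Give the number $i$ to the crossing between the gaps
$i-1$ and $i$, modulo $g+1$. The sets of crossings met by the northern
pieces are
\[
\{0,1\},\ \{2\},\ \dots,\ \{a\},\ \{a+1,\dots,g\}\,,
\]
and those met by the southern pieces are
\[
\{1,\dots,a\},\ \{a+1\},\ \dots,\ \{g-1\},\ \{g,0\}\,.
\]
So $\Gamma_\cC$ has no isolated vertex. Its edges $1,\dots,a$ have a common
vertex, and so do the edges $a+1,\dots,g$. The edge $0$ meets both the edge
$1$ and the edge $g$. Hence $\Gamma_\cC$ is connected. Having $g+2$
vertices and $g+1$ edges, it is a tree. Therefore $D_\cC$ is an unknot
diagram, and $K_{a,b}$ is a knot.

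The diagram $D(\cC)$ has $3g+1$ crossings and $g+2$ Seifert circles, so its
Seifert surface has genus $g$. By corollary \ref{cprime} the knot is prime
and fibered, with $\deg\nabla=2g$. Thus its genus is $g$.

Since $a,b\ge2$, no chord joins neighboring gaps, and proposition
\ref{ptop} applies with $k=g+1$ and $N=g$. There are no parallel pairs. The
northern chord ending in gap $i\le a$ and the southern chord ending in gap
$j\ge a$ are interlaced unless $i=j=a$. So $q=ab-1$, and we obtain
$c_{g-1}=2g-1$ and
\[
c_{g-2}\,=\,\binom{g-2}2+g(g-3)+\binom g2+ab-1\,=\,2g^2-6g+2+ab\,.\qedhere
\]
\end{proof}

\begin{theo}\label{thknot}
The knot $K_{a,b}$ violates \eqref{newton} at $i=g-1$ if and only if
$ab>2(a+b)$. In particular, for every $g\ge9$ there is a prime fibered
positive knot of genus $g$ whose Conway polynomial does not satisfy
Newton's inequalities.
\end{theo}

\begin{proof}
Here $m=g$, and for $i=g-1$ the inequality \eqref{newton} reads
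\[
c_{g-2}\,\le\,\frac{g-1}{2g}\,(2g-1)^2\,=\,2g^2-4g+2+\frac{g-1}{2g}\,.
\]
As $c_{g-2}$ is an integer, by lemma \ref{lkab} this is equivalent to
$ab\le2g$. For $g\ge9$ take $a=4$ and $b=g-4$.
\end{proof}

\begin{exam}
The knot $K_{4,5}$ has genus $9$ and a positive diagram of $28$ crossings.
Its highest coefficients are $c_9=1$, $c_8=17$ and $c_7=130$, and
\[
17^2\,=\,289\,<\,292.5\,=\,\tfrac98\cdot2\cdot130\,.
\]
\end{exam}

\begin{rem}\label{rsmall}
There is no such knot of genus $g\le3$. A positive knot of genus at least
$2$ has signature at least $4$ in absolute value
\cite[corollary 1.3]{PT}. So its Alexander polynomial has at least $4$
zeros on the unit circle, counted with multiplicity. Then $\sum_ic_iw^i$
has at least $2$ real zeros, and for $g\le3$ all its zeros are real.
\end{rem}

The quotient $c_{g-1}^2/(c_{g-2}c_g)$ for $K_{a,a}$ tends to $16/9$ as
$a\to\infty$, while \eqref{newton} requires it to exceed $2$. So the
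conjecture is not repaired by omitting the factor $1+1/i$. This weaker form
can also fail for many $i$ at once.

\begin{theo}\label{thprop}
There is an $\varepsilon>0$ with the following property. For every $n$, the
connected sum of $n$ copies of $K_{8,8}$, a fibered positive knot with
$m=16n$, satisfies
\[
c_i^2\,<\,\Bigl(1+\frac1{m-i}\Bigr)c_{i-1}c_{i+1}
\qquad\text{whenever }\ 1\le m-i\le\varepsilon n\,.
\]
\end{theo}

\begin{proof}
Write $\nabla(K_{8,8})=z^{32}P(z^{-2})$ with
$P(u)=\sum_{d=0}^{16}P_du^d$. By lemma \ref{lkab} we have $P_0=1$, $P_1=31$
and $P_2=482$, so that
\[
\kappa\,:=\,2P_2/P_1-P_1\,=\,3/31\,>\,0\,.
\]
Let $e_j=c_{m-j}$ be the coefficient of $u^j$ in $P^n$. It is positive for
$0\le j\le n$, because all $P_d\ge0$. Put
\[
\rho_j\,=\,\frac{(j+1)\,e_{j+1}}{n\,e_j}\quad(0\le j<n)\,,\qquad
\rho_j=P_1\quad(j<0)\,.
\]
Then $\rho_0=P_1$, and we must show that $\rho_j>\rho_{j-1}$ for
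$1\le j\le\varepsilon n$.

Comparing the coefficients of $u^j$ in $P\cdot(P^n)'=nP'\cdot P^n$ gives
\[
(j+1)\,e_{j+1}\,=\,\sum_{d=1}^{16}P_d\,(nd+d-1-j)\,e_{j+1-d}\,.
\]
After division by $ne_j$ this becomes
$\rho_j=\Phi(j/n,\,1/n,\,\rho_{j-1},\dots,\rho_{j-15})$ for $0\le j<n$,
where
\[
\Phi(x,y,r_1,\dots,r_{15})\,=\,\sum_{d=1}^{16}P_d\,\bigl(d-x+(d-1)y\bigr)
\prod_{h=1}^{d-1}\frac{x-(h-1)y}{r_h}\,.
\]
(For $d>j+1$ the product contains a zero factor, in agreement with
$e_{j+1-d}=0$.) The function $\Phi$ does not depend on $n$. At $x=y=0$ we
have
\[
\Phi=P_1\,,\qquad\frac{\partial\Phi}{\partial r_h}=0\,,\qquad
\frac{\partial\Phi}{\partial x}=\frac{2P_2}{r_1}-P_1\,.
\]
So we can choose first $\delta\in(0,1)$, and then $\varepsilon\in(0,1)$,
such that on the box $0\le x,y\le\varepsilon$, $|r_h-P_1|\le\delta$ we have
\[
|\Phi-P_1|\le\delta\,,\qquad
\frac\kappa2\le\frac{\partial\Phi}{\partial x}\le2\kappa\,,\qquad
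\sum_h\Bigl|\frac{\partial\Phi}{\partial r_h}\Bigr|\le\frac18\,.
\]
We may assume $\varepsilon n\ge1$. The first estimate shows inductively
that $|\rho_j-P_1|\le\delta$ for $j\le\varepsilon n$.

We claim that $0\le\rho_j-\rho_{j-1}\le3\kappa/n$ for all these $j$. This
is clear for $j\le0$. For $j\ge1$, the mean value theorem and the claim for
smaller indices give
\[
0\,<\,\frac\kappa{2n}-\frac{3\kappa}{8n}\,\le\,\rho_j-\rho_{j-1}\,\le\,
\frac{2\kappa}n+\frac{3\kappa}{8n}\,<\,\frac{3\kappa}n\,.
\]
This proves the claim, with the strict inequality we need.
\end{proof}

\section{Newton's inequalities on positive links}\label{slinks}

If several components are allowed, we can use parallel chords. A
counterexample then exists already for $m=2$, the least value for which
\eqref{newton} says anything.

\begin{exam}
On $T_4$ take three northern chords joining the gaps $0$ and $2$, and three
southern chords joining the gaps $1$ and $3$. This gives a positive diagram
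with $16$ crossings and $6$ components. If $J$ contains two parallel
chords, then $D_J$ is split. So lemma \ref{lexp} gives
\[
\nabla\,=\,z^6F_4+6z^5F_2^2+9z^4\cdot2z\,=\,z^5\,(18+8z^2+z^4)\,,
\]
and $8^2<4\cdot18$.
\end{exam}

\begin{theo}\label{thlink}
For every $m\ge2$ there is a prime fibered positive link, with Conway
polynomial of the form \eqref{conway}, such that
\[
c_i^2\,<\,\Bigl(1+\frac1i\Bigr)\Bigl(1+\frac1{m-i}\Bigr)\,c_{i-1}c_{i+1}
\qquad\text{for all }\ 0<i<m\,.
\]
\end{theo}

\begin{proof}
Let $k=m+1$ and $n\ge1$. Join every two neighboring gaps of $T_k$ by a
bundle of $n$ parallel northern chords, and let $L_{m,n}$ be the link of
the resulting diagram $D(\cC)$. It is prime and fibered by corollary
\ref{cprime}. The diagram $D_\cC$ consists of $(n-1)k$ circles between
parallel chords, one circle around the north pole, and an unknot diagram
with $k$ kinks. Thus $\mu=(n-1)k+2$.

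If $J$ contains two chords of one bundle, then $\nabla(D_J)=0$. There are
$\binom kjn^{k-j}$ sets $J$ which miss $j$ of the bundles and contain one
chord from each of the others. For these, lemma \ref{lval} gives
$\nabla(D_J)=F_1^{k-j}F_j=F_j$, also when $j=0$. So
\[
\nabla(L_{m,n})\,=\,z^{(n-1)k}\sum_{j=1}^k\binom kj\,n^{k-j}z^jF_j\,.
\]
Inserting \eqref{fib}, we find
\[
c_i\,=\,\sum_{h\ge0}\binom ih\binom{m+1}{i+1+h}\,n^{m-i-h}\,,
\qquad0\le i\le m\,.
\]
For $n\to\infty$ the term $h=0$ dominates, and therefore
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{c_i^2}{c_{i-1}c_{i+1}}\,=\,
\frac{\binom{m+1}{i+1}^2}{\binom{m+1}{i}\binom{m+1}{i+2}}\,=\,
\Bigl(1+\frac1{i+1}\Bigr)\Bigl(1+\frac1{m-i}\Bigr)\,.
\end{equation}
So $L_{m,n}$ has the asserted property for all large $n$.
\end{proof}

\begin{rem}
The limit \eqref{limit} is less than $1+1/i$ when $m>i(i+3)$. Hence for
links the conjecture is not repaired by omitting the factor $1+1/(m-i)$
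either.
\end{rem}

\begin{rem}\label{r43}
Replace each chord of $\cC_{a,a}$ by $n$ parallel copies. Then $N=2an$,
$p=2a\binom n2$ and $q=(a^2-1)n^2$. By proposition \ref{ptop}, the quotient
$c_{m-1}^2/(c_{m-2}c_m)$ tends to $4a^2/(3a^2-a-1)$ as $n\to\infty$. So on
fibered positive links it comes arbitrarily close to $4/3$.
\end{rem}

\section{The Casson invariant and the higher coefficients}\label{scasson}

In this section we consider knots only. Newton's inequalities would make
the sequence $i!\,c_i$ log-concave, and so imply $c_i\le c_1^i/i!$. We
recover this estimate up to a constant factor in $c_1$.

\begin{theo}\label{thbound}
For every positive knot and every $i\ge0$,
\[
c_i\,\le\,\binom{5c_1}{i}\,\le\,\frac{(5c_1)^i}{i!}\,.
\]
\end{theo}

Two crossings $s$ and $t$ of a knot diagram $D$ are \emph{linked} if the
knot passes them in the cyclic order $s,t,s,t$. Let $\ell(D)$ be the number
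of linked pairs. We will bound $c_i$ in terms of $\ell(D)$, and $\ell(D)$
in terms of $c_1$.

\begin{lemma}\label{lmatch}
In every knot diagram $D$ we have $|c_i|\le\binom{\ell(D)}i$.
\end{lemma}

\begin{proof}
By the formula of Chmutov, Khoury and Rossi \cite{CKR}, $c_i$ is a sum of
terms $\pm1$, one for each so-called ascending one-component set $E$ of
$2i$ crossings. We use only the one-component property, which says that
smoothing all crossings in $E$ leaves a knot.

Let $A_E$ be the matrix over $\mathbb Z/2$ whose entry for $s,t\in E$ is
$1$ exactly if $s$ and $t$ are linked. By the theorem of Cohn and Lempel
\cite{CL}, smoothing $E$ leaves $1+\dim\ker A_E$ components. So $A_E$ is
invertible. It is symmetric with zero diagonal, and hence its determinant
counts modulo $2$ the partitions of $E$ into linked pairs. Thus $E$ is a
union of $i$ distinct linked pairs, and there are at most
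$\binom{\ell(D)}i$ such unions.
\end{proof}

For the second step fix a base point on $D$. Call a linked pair
\emph{mixed} if, starting from the base point, one of its crossings is
first passed as an overcrossing and the other as an undercrossing. The
Polyak--Viro formula \cite{PV}, in the symmetrized form used in
\cite[\S6]{St1}, says that in a positive diagram, for any base point,
\begin{equation}\label{pv}
2c_1\,=\,\#\{\,\text{mixed pairs}\,\}\,.
\end{equation}
Stoimenow \cite{St1} applied \eqref{pv} to bound the crossing number of a
reduced positive diagram by $4c_1$, removing one simple loop at a time. He
conjectured there that $\ell(D)\le4c_1$ under an additional reducedness
assumption. The induction in the next proof, and the counts 1) and 2) in
it, follow his argument. The further ingredient is the estimate in 3).

\begin{lemma}\label{lfive}
In every positive knot diagram $D$ we have $\ell(D)\le5c_1$.
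\end{lemma}

\begin{proof}
We use induction on the number of crossings, the case of none being clear.
Choose a crossing $o$ and an arc $\lambda$ of the knot from $o$ to $o$
which passes no other crossing twice. Then $\lambda$ projects to a simple
closed curve. Let $\Omega$ be the disk it bounds which does not contain the
other two half-edges at $o$. Put the base point just before the beginning
of $\lambda$.

The rest $\gamma$ of the knot begins and ends outside $\Omega$. It meets
the interior of $\Omega$ in arcs $\alpha_1,\dots,\alpha_l$, numbered along
$\gamma$. Let $\alpha_i$ enter $\Omega$ at the crossing $x_i$ and leave it
at the crossing $y_i$. Since all crossings are positive, $\lambda$ passes
over at all $x_i$ and under at all $y_i$, or conversely.

Deleting $\lambda$ gives a positive knot diagram $D'$, whose crossings are
those of $D$ other than $o$, the $x_i$ and the $y_i$. A pair of them is
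linked, or mixed, in $D'$ exactly if it is so in $D$. The linked pairs that
are lost are of three kinds.

\smallskip
1) The crossing $o$ is linked exactly with the $x_i$ and $y_i$. This gives
$2l$ pairs, of which $l$ are mixed.

\smallskip
2) Let $s$ be a crossing of $D'$. The part of $\gamma$ between the two
passages of $s$ projects to a closed curve. So it enters $\Omega$ as often
as it leaves, say $l_s$ times. Then $s$ is linked with $l_s$ of the $x_i$
and with $l_s$ of the $y_i$. This gives $2l_s$ pairs, of which $l_s$ are
mixed.

\smallskip
3) Two of the crossings $x_1,y_1,\dots,x_l,y_l$ are linked exactly if
$\lambda$ and $\gamma$ pass them in the same order. Such a pair is mixed
exactly if it consists of an $x$ and a $y$. Let $M$ be the number of mixed
pairs of this kind, and $U$ the number of the other linked pairs of this
kind.

Write $[v<w]=1$ if $\lambda$ passes $v$ before $w$, and $[v<w]=0$
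otherwise. Ignoring the pairs $\{x_i,y_i\}$, which can only increase $M$,
we have
\[
U-M\,\le\,\sum_{i<j}\Bigl([x_i<x_j]-[x_i<y_j]-[y_i<x_j]+[y_i<y_j]\Bigr)\,.
\]
The summand equals $\varphi(x_i)-\varphi(y_i)$, where
$\varphi(v)=[v<x_j]-[v<y_j]$. The function $\varphi$ is constant, equal to
$1$ or $-1$, between $x_j$ and $y_j$, and is zero elsewhere. So the summand
is at most $1$, and it vanishes unless the ends of $\alpha_i$ and
$\alpha_j$ alternate on $\lambda$. If $X$ is the number of pairs $i<j$ for
which they do, then $U\le M+X$.

For each of these $X$ pairs, $\alpha_i$ and $\alpha_j$ cross inside
$\Omega$. A crossing $s$ between them has $l_s=j-i$, and different pairs
give different crossings. At most $l$ of the pairs have $j-i=1$. Therefore
\[
2X\,\le\,R\,:=\,l+\sum_sl_s\,.
\]

Now \eqref{pv} gives $2\bigl(c_1(D)-c_1(D')\bigr)=R+M$, and so
\[
\ell(D)-\ell(D')\,=\,2R+M+U\,\le\,\tfrac52R+2M\,\le\,
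5\bigl(c_1(D)-c_1(D')\bigr)\,.
\]
This completes the induction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thbound}]
Apply lemmas \ref{lmatch} and \ref{lfive} to a positive diagram of the knot.
\end{proof}

\begin{corr}
The Conway polynomial of a non-trivial positive knot has no zero with
$|z|^2<\ln2/(5c_1)$.
\end{corr}

\begin{proof}
For such $z$ we have $|\nabla(z)-1|\le\exp(5c_1|z|^2)-1<1$.
\end{proof}

The positive twist knots, with $\nabla=1+c_1z^2$, show that this is sharp
up to the constant.

\section{Questions on the Conway polynomial of positive links}\label{squest}

We have seen that neither of the two factors in \eqref{newton} can be kept
for all positive links. The main remaining problem is whether the
inequality holds without both.

\begin{ques}
Does $c_i^2\ge c_{i-1}c_{i+1}$ hold for all positive links? For $i=m-1$, is
the constant $4/3$ of remark \ref{r43} the infimum of
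$c_i^2/(c_{i-1}c_{i+1})$?
\end{ques}

The inequalities which we have shown to fail for knots concern the high
coefficients. At the other end something more may be true.

\begin{ques}
Does $c_1^2\ge2c_2$ hold for all positive knots? More generally, can the
constant $5$ in theorem \ref{thbound} be replaced by $1$?
\end{ques}

Connected sums of trefoils show that no constant smaller than $1$ is
possible.

\begin{ques}
What is the least genus of a positive knot violating \eqref{newton}?
\end{ques}

By remark \ref{rsmall} and theorem \ref{thknot}, it lies between $4$ and $9$.

\begin{ques}
Do Newton's inequalities hold for the closures of positive braids?
\end{ques}

\end{document}
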